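\documentclass[11pt]{article}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\bf Open charm in high multiplicity proton-proton events:\\ an exact law from the soft spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the open charm yield at fixed charged multiplicity in the source coherence (string percolation) model, keeping the fluctuations in the number, positions and fragmentation of the sources. Their unknown distribution can be eliminated in favour of the soft spectra. If events are classified by a detector separated from the probe, the relative charm yield is exactly the relative multiplicity times the relative $\av{p_T^2}$, with no free parameter. If the two overlap, an exact convolution relation includes the autocorrelations. For $D$ mesons we obtain an exact formula and sharp bounds, which replace the assumed equal mixture of soft and hard production by a computed soft weight, smaller than one half. No formula based on the multiplicity distribution alone can have the same range of validity.
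\end{abstract}

\section{Introduction}

High multiplicity $pp$ events at the LHC share several features with nuclear collisions, and heavy quarks offer a way to count the elementary collisions behind them. ALICE has found that the yields of $D$ mesons and $J/\psi$, normalised to their minimum bias values, grow faster than the relative multiplicity $x=(dN/d\eta)/\av{dN/d\eta}$ \cite{AD,AJ}. Prompt and non-prompt $J/\psi$ have recently been measured separately, also against the multiplicity in different azimuthal regions \cite{A26}.

Ferreiro and Pajares attributed this growth to the coherence of overlapping colour sources \cite{FP1,FP2}. For the relative yields they proposed
\begin{equation}
Y_{J/\psi}=x+\av{\rho}\,x(x-1),\qquad Y_D=\tfrac12\,x+\tfrac12\,Y_{J/\psi},
\label{FP}
\end{equation}
where $\av\rho$ is a source density. The first expression interpolates between two limits of a calculation without fluctuations, and the weight $1/2$ in the second is an assumption. The growth has also been described with gluon saturation \cite{Ma}, three-pomeron fusion \cite{Levin}, multi-pomeron exchange \cite{FKP} and a parametrisation of $pA$ data \cite{Kop}; see Ref.~\cite{AJ} for a comparison of models with data. Each approach needs a model of the initial state or a fitted function. Moreover, Weber et al.\ \cite{Weber} found in PYTHIA that fluctuations, and the tracks produced together with the probe, can dominate the effect.

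Here we solve the source coherence model with both of these effects included, for an arbitrary distribution of the sources. We use two known ingredients. One is the observation of Braun and Pajares \cite{BP} that the mean multiplicity times the mean $p_T^2$ of a given configuration is proportional to its number of sources. The other is the size-biasing property of Poisson processes, known as the Mecke formula \cite{Mecke} and underlying Robbins' estimator \cite{Robbins}. For independent collisions, the weighting of rare events by the number of collisions goes back to Ref.~\cite{DPS}. What is new, to our knowledge, is the resulting exact relation between measurable charm and soft observables for interacting sources, and its consequences for $D$ mesons.

\section{The model}

A collision produces $N_s$ sources of transverse area $\sigma_0$. They form domains $i$ of area $A_i$, in units of $\sigma_0$, in which the string tension is $t_i\ge1$ times that of a single source. Colour charges add in quadrature, so that
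\begin{equation}
\sum_i A_i t_i^2=N_s .
\label{sum}
\end{equation}
This covers the three usual versions of the model:
\begin{itemize}
\item local overlaps, with $t=\sqrt k$ where $k$ sources overlap \cite{BP};
\item clusters, with $t=\sqrt{k/A}$ for $k$ sources covering an area $A$ \cite{BMP};
\item the single domain of Refs.~\cite{FP1,FP2}, with $t=1/F$, $A=N_sF^2$ and $F^2=(1-e^{-\rho})/\rho$.
\end{itemize}
We call $\omega$ the configuration of an event. Its probability distribution is arbitrary, with $\av{N_s}$ finite. It may include the impact parameter, hot spots and any correlation among the sources.

At fixed $\omega$, particles are emitted in independent groups, such as single hadrons, resonances or minijets. An isolated source emits on average $\nu_a$ groups of type $a$, with $\sum_a\nu_a$ finite. A domain emits a Poisson number of them with mean
\begin{equation}
\nu_a\,A_i t_i^2\,d_a(t_i),\qquad 0<d_a\le1,\quad d_a(1)=1 ,
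\label{rate}
\end{equation}
and their three-momenta are those of an isolated source multiplied by $d_a(t_i)^{-1/2}$.

Soft groups have $d_a=1/t$. Their multiplicity is proportional to $At$ and their $p_T^2$ to $t$, which is the scaling of Ref.~\cite{BP}. For a single domain it gives the familiar $dN/d\eta=\mu_1N_sF$, with $\mu_1$ the multiplicity of one source. Hard groups have $d_a=1$, and any intermediate damping is allowed. A charm pair with its accompanying particles is a hard group. Since groups can have any size, the multiplicity at fixed $\omega$ need not be Poissonian; it can be negative binomial, for example.

We consider three quantities in each event:
\begin{itemize}
\item $n$, the number of charged particles in an angular region $\Omega$, including those from charm, with distribution $P(n)$;
\item $Q=\sum p_T^2$, summed over the charged particles in a central angular region $\Omega'$, with or without those from charm groups;
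\item $n_c$, the number of charm hadrons of all species at central rapidity.
\end{itemize}
Averages at fixed $n$ or in an event class $C$ carry the corresponding subscript. The relative charm yield is $Y_c(n)=\av{n_c}_n/\av{n_c}$.

\vskip 0.25cm
{\it The exact relation.---}
Let $Z$ be a sum of non-negative contributions from the individual groups, as $Q$ and $n_c$ are. Fix $\omega$, and let $K_j$ be the number of groups with exactly $j$ tracks in $\Omega$. The $K_j$ are independent Poisson variables with some means $\lambda_j$, and $n=\sum_j jK_j$. Let $Z_j(\omega)$ be the mean total contribution of these groups to $Z$. Given all the $K_j$, each such group contributes $Z_j/\lambda_j$ on average.

A Poisson variable of mean $\lambda$ obeys $E[K\varphi(K)]=\lambda E[\varphi(K+1)]$, and raising $K_j$ by one raises $n$ by $j$. Therefore
\begin{equation}
E[Z\,\delta_{n,m}\,|\,\omega]=\sum_j\frac{Z_j}{\lambda_j}\,E[K_j\,\delta_{n,m}\,|\,\omega]
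=\sum_j Z_j(\omega)\,P(m-j\,|\,\omega).
\label{mecke}
\end{equation}

Take $Z=Q$, and let $Q_a$ and $n_a$ be the contributions to $Q$ and $n$ of one group of type $a$ from an isolated source. Rescaling the momenta leaves the angles, and hence $n_a$, unchanged, and it multiplies $Q_a$ by $1/d_a$. This cancels the damping in Eq.~(\ref{rate}). By Eq.~(\ref{sum}),
\begin{equation}
Z_j(\omega)=\sum_iA_it_i^2\sum_a\nu_aE[Q_a\delta_{n_a,j}]\equiv N_s\,Q_1\,\kappa_j .
\label{Zj}
\end{equation}
Here $Q_1$ is the mean $Q$ of one source, assumed finite, and $\sum_j\kappa_j=1$. Thus $\kappa_j$ is the probability, weighted with $p_T^2$, that a particle in $\Omega'$ belongs to a group with $j$ tracks in $\Omega$.

For $Z=n_c$ there is no damping, and $Z_j(\omega)=N_s\,g\,q_j$. Here $g$ is the charm yield of one source, and $q_j$ is the probability that the group of a charm hadron has $j$ tracks in $\Omega$. Both $\kappa$ and $q$ are properties of a single source.

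Define the three normalised distributions
\begin{equation}
H(n)=P(n)\frac{\av{N_s}_n}{\av{N_s}},\qquad
W(n)=P(n)\frac{\av{Q}_n}{\av{Q}},\qquad
P_c(n)=P(n)\,Y_c(n).
\end{equation}
Averaging Eq.~(\ref{mecke}) over $\omega$ gives
\begin{equation}
W=\kappa*H,\qquad P_c=q*H ,
\label{conv}
\end{equation}
where $*$ denotes convolution. All the dependence on the distribution of the sources is in $H$. Eliminating it, we obtain our main result, $\kappa*P_c=q*W$, or
\begin{equation}
\sum_j\kappa_j\,P(n-j)\,Y_c(n-j)=\sum_j q_j\,P(n-j)\,\frac{\av{Q}_{n-j}}{\av Q}.
\label{main}
\end{equation}
This triangular system determines $Y_c(n)$ for every $n$. It contains neither the density, nor the areas, nor the damping functions.

\vskip 0.25cm
{\it Separated estimators.---}
Suppose that no group contributing to $Q$ or $n_c$ reaches $\Omega$. This is the situation aimed at with a forward multiplicity detector, and we call the resulting classes separated. Then $\kappa_j=q_j=\delta_{j,0}$, and for every class
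\begin{equation}
\boxed{\;Y_c(C)=\frac{\av Q_C}{\av Q}=x\,R,\qquad R=\frac{\av{p_T^2}_C}{\av{p_T^2}}\;}
\label{law}
\end{equation}
Here $x$ is the relative multiplicity in $\Omega'$, and $\av{p_T^2}_C$ is averaged over all the tracks of the class in $\Omega'$. No separation into soft and hard tracks is needed. The same law holds for the $J/\psi$ if it is produced in proportion to $N_s$, as in Ref.~\cite{FP1}.

A detection threshold $p_T>p_0$ has a controlled effect. Let $\epsilon$ be the fraction of $Q_1$ below $p_0$. Coherence only increases the momenta, so the mean detected $Q$ lies between $(1-\epsilon)Q_1N_s$ and $Q_1N_s$ for every $\omega$. The two sides of Eq.~(\ref{law}) then agree within a factor $1-\epsilon$. For a Gaussian source with mean squared momentum $\av{p_T^2}_1$,
\[
\epsilon=\int_0^{\beta}ue^{-u}du\le\frac{\beta^2}{2},\qquad \beta=\frac{p_0^2}{\av{p_T^2}_1}.
\]
This is below $0.7\%$ for $p_0=0.15$ GeV and $\av{p_T^2}_1=0.2$ GeV$^2$.

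\vskip 0.25cm
{\it Overlapping estimators.---}
Now take $\Omega=\Omega'$. Equation (\ref{conv}) has four useful consequences.

First, if light particles are emitted singly and $Q$ is summed over them, then $\kappa_j=\delta_{j,1}$ and $H(n)=W(n+1)$. The yield is explicit:
\begin{equation}
Y_c(n)=\sum_jq_j\,\frac{P(n+1-j)}{P(n)}\,\frac{\av Q_{n+1-j}}{\av Q}.
\label{explicit}
\end{equation}

Second, for general groups, $P_c$ and $W$ are the distributions of $X+J_q$ and $X+J_\kappa$. Here $X$, $J_q$ and $J_\kappa$ are independent and distributed according to $H$, $q$ and $\kappa$. If charm brings more tracks than a light particle does, in the sense that $\sum_{j\ge m}q_j\ge\sum_{j\ge m}\kappa_j$ for all $m$, it follows that
\begin{equation}
Y_c(n\ge n_0)\ \ge\ \frac{\av Q_{n\ge n_0}}{\av Q}\qquad\text{for every } n_0 .
\label{lower}
\end{equation}

Third, suppose that the groups have bounded size and that the tail is exponential, $H(n+1)/H(n)\to\theta>0$. Dividing both equations (\ref{conv}) by $H(n)$, with all tracks included in $Q$, gives
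\begin{equation}
\lim_{n\to\infty}\frac{Y_c(n)}{x\,R}=\frac{\sum_jq_j\theta^{-j}}{\sum_j\kappa_j\theta^{-j}} .
\label{asym}
\end{equation}
Autocorrelations then change the yield by a constant factor and leave its exponent unchanged. The growth is quadratic if and only if $\av{p_T^2}_n$ grows linearly with $n$.

Fourth, the kernels can be removed altogether. Select two samples $C$ and $C'$ with a further detector, separated from the central region. The selection changes only the distribution of $\omega$, so Eq.~(\ref{conv}) holds in both samples with the same $\kappa$ and $q$. Hence
\begin{equation}
P_c^{C}*W^{C'}=P_c^{C'}*W^{C},
\label{two}
\end{equation}
since both sides equal $q*\kappa*H^C*H^{C'}$. A charm measurement in one sample thus fixes the result in every other sample from soft data.

\vskip 0.25cm
{\it The momenta cannot be dispensed with.---}
Let $k\ge1$ be a random integer with unbounded range and finite $\av{k^2}$. Compare two ensembles, one with $k$ disjoint sources and one with $k^2$ coincident sources. Let the light particles be soft and singly emitted, and let the charm tracks be negligible. Both ensembles have $\sum A_it_i=k$. In both, $n$ is Poissonian with mean $\mu k$ for the same constant $\mu$, so $P(n)$ is the same.

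The yields, however, are $\av k_n/\av k$ and $\av{k^2}_n/\av{k^2}$. Their ratio is
\begin{equation}
\frac{\av k}{\av{k^2}}\;\frac{\av{k^{n+2}e^{-\mu k}}}{\av{k^{n+1}e^{-\mu k}}}\ \longrightarrow\ \infty\qquad(n\to\infty),
\end{equation}
because the ratio of successive moments of a positive variable tends to the upper end of its range. No function of $x$, or even of the whole distribution $P(n)$, can therefore give the yield for all ensembles, even up to a constant factor.

The weight $p_T^2$ is also the only possible one. Take soft emission with the Gaussian spectrum of the Schwinger mechanism, and put $u=p_T^2/\av{p_T^2}_1$. A domain has the spectrum $\mu_1Ae^{-u/t}$. For a polynomially bounded weight $w(u)$, the mean of $\sum w$ is $\mu_1AL(1/t)$, where $L$ is the Laplace transform of $w$. Clusters of two sources realise every $t$ between $1$ and $\sqrt2$. Proportionality to $N_s=At^2$ thus requires $L(s)\propto s^{-2}$ on an interval. By analyticity this holds for all $s>0$, so $w\propto u$ almost everywhere.

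\vskip 0.25cm
{\it $D$ mesons.---}
We now turn to the mixed composition of the $D$. Hadronisation conserves charm, so the light antiquark cannot modify Eq.~(\ref{law}) for the sum over species. It can only change the share of each species. In this part the classes are separated, and the light particles are taken to be soft, as in Ref.~\cite{FP2}.

With Schwinger weights, as used for colour ropes \cite{rope}, the probability to form a non-strange $D$ meson at tension $t=1/v$ is
\begin{equation}
f(v)=\frac1{1+y(v)},\qquad y(v)=\sum_rc_r\,e^{-b_rv}.
\label{f}
\end{equation}
The finite sum runs over the competing strange and baryonic channels, with $b_r,c_r>0$. We assume $\sum_rc_r\le1$, so that the $D$ mesons take at least half of the charm at any tension.

Let $M_C(dt)$ be the mean area with tension in $dt$ in class $C$. Then
\begin{equation}
\av{n_D}_C=g\int t^2f(1/t)\,M_C(dt).
\label{nD}
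\end{equation}
For Gaussian sources the soft spectrum of the class is $\mu_1\int e^{-u/t}M_C(dt)$. We expand $f$ in powers of $y<1$ and use
\[
\int_0^\infty(u-b)_+\,e^{-u/t}du=t^2e^{-b/t},\qquad (z)_+=\max(z,0).
\]
This gives the exact result
\begin{equation}
Y_D(C)=\frac{\av{\sum w_D(u)}_C}{\av{\sum w_D(u)}},
\label{YD}
\end{equation}
where the sums run over the soft tracks and
\begin{equation}
w_D(u)=u-\sum_rc_r(u-b_r)_++\sum_{r,s}c_rc_s(u-b_r-b_s)_+-\dots
\label{wD}
\end{equation}
The series terminates for each $u$, and the absolute values of its terms sum to at most $u(1+u/\min_r b_r)$. Termwise integration is therefore justified whenever the soft spectrum has a finite $\av{p_T^4}$.

Bounds can be obtained from $\av{p_T^2}$ alone, for any shape of the single source spectrum. The Cauchy--Schwarz inequality gives $y'^2\le y\,y''$. Since $y\le1$ and $y''>0$,
\begin{equation}
f''=\frac{2y'^2-(1+y)y''}{(1+y)^3}\le\frac{(y-1)\,y''}{(1+y)^3}\le0 .
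\end{equation}
Thus $f$ is concave. On $[0,1]$ it lies above its chord $\ell(v)=f_0+(f_1-f_0)v$, where $f_0=f(0)$ and $f_1=f(1)$.

By Eq.~(\ref{sum}), $t^2M_C(dt)/\av{N_s}_C$ is a probability distribution. Under it, the mean of $v$ is
\begin{equation}
v_C=\frac{\int t\,M_C(dt)}{\int t^2M_C(dt)}=\frac{\av{p_T^2}_1}{\av{p_T^2}_C}=\frac{\bar v}{R},
\end{equation}
where $\bar v\le1$ is the minimum bias value. The chord bound and Jensen's inequality give
\begin{equation}
\ell(v_C)\ \le\ \frac{\av{n_D}_C}{g\av{N_s}_C}\ \le\ f(v_C).
\label{sharp}
\end{equation}
Both bounds are sharp at given $v_C$. The upper one is attained for a uniform tension. The lower one is approached at large $N_s$ when a fraction $v_C$ of the sources are isolated and all the others coincide. Applying Eq.~(\ref{sharp}) to the class and to minimum bias, and using Eq.~(\ref{law}), we find
\begin{equation}
R\,\frac{\ell(\bar v/R)}{f(\bar v)}\ \le\ \frac{Y_D}{x}\ \le\ R\,\frac{f(\bar v/R)}{\ell(\bar v)} .
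\label{bounds}
\end{equation}

A mixture of soft and hard production now follows, with a calculable weight. Let $\delta$ be such that $f\le(1+\delta)\ell$ on $[0,1]$. Equation (\ref{bounds}) implies, for every distribution of the sources,
\begin{equation}
\frac1{1+\delta}\le\frac{Y_D}{x\,[\alpha+(1-\alpha)R]}\le1+\delta,\qquad
\alpha=\frac{(f_1-f_0)\bar v}{f_0+(f_1-f_0)\bar v}.
\label{mix}
\end{equation}
Since $f_1<1\le2f_0$, the soft weight obeys $\alpha<1/2$. The value assumed in Eq.~(\ref{FP}) is an upper limit that is never reached.

As an illustration, take $f(v)=2/(2+0.3^v+0.1^v)$, with one strange and one effective diquark channel. Then $\ell=1/2+v/3$ and $\alpha=2\bar v/(3+2\bar v)\le0.4$. The concave function $f$ lies below its tangent at $v=0.45$. This tangent equals $0.5227$ at $v=0$ and $0.8746$ at $v=1$, while $1.05\,\ell$ equals $0.525$ and $0.875$. We can therefore take $\delta=0.05$: the mixture is accurate to $5\%$ whatever the fluctuations are. Table~\ref{tab} shows the bounds (\ref{bounds}) for this example.

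\begin{table}[htb]
\centering
\caption{Relative yields divided by $x$, for the illustrative $f$ in the text and $\bar v=0.8$. The bounds are rounded outwards. The last column is an equal mixture of the soft and the exact hard yields.}
\label{tab}
\begin{tabular}{cccc}
\hline\hline
$R=Y_c/x$ & lower bound on $Y_D/x$ & upper bound on $Y_D/x$ & $(1+R)/2$\\
\hline
0.80 & 0.84 & 0.87 & 0.900\\
1.00 & 0.97 & 1.03 & 1.000\\
1.25 & 1.13 & 1.22 & 1.125\\
1.60 & 1.35 & 1.46 & 1.300\\
2.00 & 1.60 & 1.73 & 1.500\\
2.50 & 1.92 & 2.07 & 1.750\\
\hline\hline
\end{tabular}
\end{table}

\vskip 0.25cm
{\it Ordering in $p_T$.---}
Reference \cite{FP2} anticipated that the departure from linearity increases with the $p_T$ of the meson. Two mechanisms should be distinguished.

The first is the associated multiplicity. If the charm spectrum does not depend on the tension, Eq.~(\ref{conv}) holds in each $p_T$ bin with its own $q$. Suppose that the tail sums $\sum_{j\ge m}q_j$ increase with $p_T$. The argument for Eq.~(\ref{lower}) then shows that $Y_c(n\ge n_0)$ increases with $p_T$, for every threshold and every distribution of the sources. This proves the ordering for the mechanism identified in Ref.~\cite{Weber}.

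The second is the momentum of the light constituent. Consider a separated class, summed over species, with bounded tensions. Let a Gaussian kick $\mathbf k$, of variance proportional to $t$, be added to a bounded isotropic charm spectrum $h$ with a power law tail. As $p_T\to\infty$, $h(\mathbf p_T-\mathbf k)/h(\mathbf p_T)\to1$ uniformly for $k^2\le p_T\times1$ GeV, and larger kicks are exponentially rare in $p_T$. The relative yield $Y(C,p_T)$ therefore tends to $Y_c(C)$. Its average over the minimum bias charm hadron spectrum is also $Y_c(C)$. It follows that $Y(C,p_T)$ cannot be monotonic unless it is constant. Such a kick cannot produce the anticipated ordering at all $p_T$.

\vskip 0.25cm
{\it Relation to earlier results and to data.---}
A relative yield must average to one over all events. Equations (\ref{law}) and (\ref{YD}) do so identically. At fixed $\av\rho$, the $D$ yield of Eq.~(\ref{FP}) averages to $1+\av\rho\,{\rm Var}(x)/2$.

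The table of Ref.~\cite{FP2} gives $Y_{J/\psi}=50.69$ at $x=9$. That calculation includes no autocorrelations, so Eq.~(\ref{law}) would require $R=5.6$. If the densities in the same table are read as those of the corresponding events, they give only $R=F(0.09)/F(0.58)=1.12$. The tabulated values thus do not follow from the coherence mechanism at those densities.

The most direct test of Eq.~(\ref{law}) uses classes defined by the forward V0 detector, for which both $J/\psi$ yields \cite{AJ} and charged particle spectra \cite{Aspec} exist. Recoil jets that reach this detector would have to be included through Eq.~(\ref{main}). The $D_s^+/D^0$ ratio and the $p_T$-integrated $\Lambda_c^+/D^0$ ratio show no significant multiplicity dependence \cite{ALc}, which suggests that the $p_T$-integrated $Y_D$ is close to $Y_c$. For central estimators, the required distributions $P(n)$ and $\av Q_n$ can be obtained from the double differential spectra of Ref.~\cite{Adiff}. We have not carried out these comparisons, and we make no claim about agreement with the data.

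\section{Conclusions}

We have obtained the multiplicity dependence of open charm in the source coherence model exactly, for any distribution of the number and positions of the sources. For separated classes the relative yield is $x\av{p_T^2}_C/\av{p_T^2}$. For overlapping estimators it follows from Eq.~(\ref{main}), and Eq.~(\ref{two}) gives a test that needs no knowledge of the associated tracks. These relations remove the source density and the interpolating formula of Refs.~\cite{FP1,FP2}.

For Schwinger hadronisation, the $D$ yield is the explicit functional (\ref{YD}) of the soft spectrum. It is a mixture of soft and hard production up to a bounded error, with a computed soft weight below one half.

The results rest on the sum rule (\ref{sum}), on independent emission with the scaling (\ref{rate}), and on charm production proportional to $N_s$. They do not include rescattering or global energy-momentum conservation. They apply at any energy and density, and also to $p$Pb collisions as long as the charm yield per source is the same in all configurations. Since Eq.~(\ref{law}) has no adjustable parameter, a violation could not be absorbed by changing the density or the geometry of the sources. It would show that one of these assumptions fails.

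\end{document}
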